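\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{prop}{Proposition}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent\textbf{Proof. }}
\newcommand{\fim}{\hfill$\blacksquare$\medskip}

\title{Sharp bounds for global solutions to the critical generalized KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study real solutions of $u_t+u_{xxx}+(u^5)_x=0$ on the line whose mass is smaller than that of the ground state $Q$ by an amount $\delta>0$. For every $s\geq0$ we prove that $\sup_t\|u(t)\|_{\dot H^s}\leq C_s\delta^{-s/2}\|u(0)\|_{\dot H^s}$, and that the power of $\delta$ is optimal for $0\leq s\leq1$. We also prove that the supremum of $\|u\|^5_{L^5_xL^{10}_t}$ over these solutions is asymptotic to $\frac{\pi^2}{64}\|Q\|_{L^1}^2\|Q\|_{L^{10}}^5\,\delta^{-1}$ as $\delta\to0$.
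\end{abstract}

\section{Introduction}

This paper concerns real-valued solutions of the initial value problem (IVP)
\begin{equation}\label{KdV}
\left\{\begin{array}{l}
u_t+u_{xxx}+(u^5)_x=0,\qquad x,t\in\R,\\
u(0,x)=u_0(x).
\end{array}\right.
\end{equation}
This is the focusing equation of the Korteweg--de Vries family whose scaling preserves the $L^2$ norm.

The local theory is due to Kato \cite{K} for regular data and to Kenig, Ponce and Vega \cite{KPV} for data in $H^s(\R)$, $s\geq0$. It breaks down for $s<0$ \cite{BKPSV}. The flow conserves the mass and, in $H^1(\R)$, the energy
\[
M(u)=\int u^2,\qquad E(u)=\frac12\int u_x^2-\frac16\int u^6 .
\]
Let $Q(x)=3^{1/4}\operatorname{sech}^{1/2}(2x)$, so that $Q''+Q^5=Q$ and $Q(x-t)$ is a solitary wave. By Weinstein's sharp Gagliardo--Nirenberg inequality \cite{W}, the energy controls $\|u_x\|_{L^2}$ as soon as the \emph{mass gap} is positive:
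\begin{equation}\label{SA}
\delta:=M(Q)-M(u_0)>0 .
\end{equation}
Blow-up can occur if $\delta<0$ (Merle \cite{Me}) or $\delta=0$ (Martel, Merle and Rapha\"el \cite{MMR2}).

Under \eqref{SA}, Fonseca, Linares and Ponce \cite{FLP} obtained global solutions in $H^s(\R)$ for $s>3/4$. Farah \cite{F} used the $I$-method to reach $s>3/5$, with the estimate
\begin{equation}\label{pb}
\sup_{0\leq t\leq T}\|u(t)\|_{H^s}^2\leq C(1+T)^{\frac{1-s}{5s-3}+},
\end{equation}
and Miao, Shao, Wu and Xu \cite{MSWX} reached $s>6/13$. At the level of $L^2$, Killip, Kwon, Shao and Visan \cite{KKSV} reduced the problem to almost periodic solutions, Dodson \cite{D2} settled the defocusing case, and Dodson and Gavrus \cite{DG} showed that a solution satisfying \eqref{SA} cannot stay near the solitary waves forever.

Recently Zhang, Liu and Li \cite{ZLL} proved global existence and scattering in $L^2$ under \eqref{SA}, in the form
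\[
L(\delta):=\sup\Big\{\|u\|^5_{L^5_xL^{10}_t(\R\times\R)}:\ M(u)\leq M(Q)-\delta\Big\}<\infty,
\]
and classified the solutions of mass $M(Q)$. The preprint \cite{X} also addresses scattering below this mass, together with soliton resolution near it; we have not had access to its text and do not use it. The proof in \cite{ZLL} is by contradiction. It is observed there that $L(\delta)\to\infty$ as $\delta\to0$, but the argument gives no rate. The $H^s$ bound that follows from it by persistence of regularity therefore depends on $\delta$ in an unknown way.

Our purpose is to determine how both bounds depend on $\delta$. The first result is the optimal form of \eqref{pb}.

\begin{theo}\label{T1}
Let $s\geq0$ and let $u_0\in H^s(\R)$ satisfy \eqref{SA}. Then the global solution of \eqref{KdV} obeys
\begin{equation}\label{main}
\sup_{t\in\R}\|u(t)\|_{\dot H^s}\leq C_s\,\delta^{-s/2}\,\|u_0\|_{\dot H^s},
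\end{equation}
where $C_s$ depends only on $s$. If $0\leq s\leq1$, then for every $\delta\in(0,M(Q))$ some solution with mass gap $\delta$ satisfies the reverse inequality, with a positive constant depending only on $s$.
\end{theo}

For the space-time norm we obtain the exact constant.

\begin{theo}\label{T2}
We have
\[
\lim_{\delta\to0^+}\delta\,L(\delta)=\frac{\pi^2}{64}\,\|Q\|_{L^1}^2\,\|Q\|_{L^{10}}^5\approx5.56 .
\]
\end{theo}

Both proofs take the qualitative results of \cite{ZLL} as an input (Theorem \ref{known} below), so $C_s$ and the speed of convergence in Theorem \ref{T2} are not effective. For $s=1$, \eqref{main} is the classical energy bound. We do not know whether its exponent is optimal for $s>1$.

The question answered by Theorem \ref{T2} was studied by Duyckaerts and Merle \cite{DM} for energy-critical wave and Schr\"odinger equations; see also Ma \cite{Ma}. In those problems the ground state is exponentially unstable and the growth is logarithmic. Here the rate comes from the interaction of the solitary wave with a long, flat tail.

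We now describe the method. A solution with a large space-time norm makes one long passage near the solitary waves. During this passage we write it as $Q+\e$, rescaled to a width $\lambda$, and put $\mu=\delta+\|\e\|_{L^2}^2$. A combination of two functionals of Martel and Merle \cite{MM1,MM2}, whose arguments were brought to the $L^2$ setting in \cite{DG}, shows that the passage lasts $O(1/\delta)$ units of rescaled time.

The main new step is that $\mu/\lambda^2$ is almost conserved, with errors that involve no regularity or decay beyond $L^2$. This quantity stands in for the energy, as the modified energy does in \cite{F}. For $H^1$ solutions that decay on the right, the corresponding law was found in \cite{MMR1}. The constant in Theorem \ref{T2} is then the value of a one-dimensional variational problem. To attain it we steer the solitary wave with a tail, an idea that comes from \cite{MMR3}.

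Section 2 collects notation and known results. Section 3 constructs the virial functional, and Section 4 proves the almost conservation law. Theorems \ref{T1} and \ref{T2} are proved in Sections 5 and 6.

\section{Notations and preliminaries}

We write $A\lesssim B$ for $A\leq CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. Implicit constants never depend on the solution or on $\delta$. We set $\|f\|_p=\|f\|_{L^p(\R)}$, $(f,g)=\int f\bar g$, $\jy=(1+y^2)^{1/2}$ and
\[
\|f\|_*=\|\jy^{-2}f\|_{H^{-1}},\qquad\text{so that}\qquad |(f,g)|\leq\|f\|_*\|\jy^2g\|_{H^1}.
\]
Fix a smooth even function $0\leq\chi\leq1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $P_{\leq N}$ have symbol $\chi(\xi/N)$, and let $P_{>N}=1-P_{\leq N}$. For $s>0$,
\begin{equation}\label{LP}
\|f\|_{\dot H^s}^2\sim\int_0^\infty\|P_{>N}f\|_2^2\,N^{2s-1}dN .
\end{equation}

For a time interval $I$ put $S_I(u)=\int(\int_I|u|^{10}dt)^{1/2}dx$. This quantity is invariant under the symmetries of \eqref{KdV}. If the intervals $I_j$ partition $I$, then
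\begin{equation}\label{sub}
\Big(\sum_jS_{I_j}(u)^2\Big)^{1/2}\leq S_I(u)\leq\sum_jS_{I_j}(u).
\end{equation}
Let $\|f\|_X=\|f\|_{L^\infty_tL^2_x}+\|f\|_{L^5_xL^{10}_t}+\|f\|_{L^8_{t,x}}$. If $f_t+f_{xxx}=\partial_xF_1+F_2$ on an interval containing $t_0$, then on that interval
\begin{equation}\label{lin}
\|f\|_X+\|f_x\|_{L^\infty_xL^2_t}\lesssim\|f(t_0)\|_2+\|F_1\|_{L^1_xL^2_t}+\|F_2\|_{L^1_tL^2_x}.
\end{equation}
See \cite{KPV} and \cite[Lemma 2.1]{KKSV}; for the $L^8$ norm use also $\|f\|_8\lesssim\|f\|_2^{1/4}\||\partial_x|^{1/6}f\|_6^{3/4}$.

By \emph{stability} we mean the following fact (\cite[Theorem 3.1]{KKSV}, \cite[Lemma 2.3]{ZLL}). If $u$ is a solution with $S_I(u)<\infty$, and solutions $u_k$ satisfy $u_k(t_0)\to u(t_0)$ in $L^2$ for some $t_0\in I$, then $u_k$ exists on $I$ for large $k$ and converges to $u$ in $L^\infty_tL^2_x\cap L^5_xL^{10}_t$.

Let $\cQ=\{\pm\lambda^{-1/2}Q((\cdot-z)/\lambda):\lambda>0,\ z\in\R\}$. Distances to $\cQ$ are measured in $L^2$.

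\begin{theo}[\cite{ZLL}, \cite{KKSV}]\label{known}
\begin{itemize}
\item[(i)] Solutions satisfying \eqref{SA} are global, and $L(\delta)<\infty$ for every $\delta>0$.
\item[(ii)] If a maximal $L^2$ solution has mass $M(Q)$ and its $L^5_xL^{10}_t$ norm is infinite in both time directions, then it takes values in $\cQ$.
\item[(iii)] Let $u_k$ be solutions satisfying \eqref{SA} with $M(u_k)\to M(Q)$. If $S_{(-\infty,t_k]}(u_k)$ and $S_{[t_k,\infty)}(u_k)$ both tend to infinity, then a subsequence of $u_k(t_k)$ converges in $L^2$ modulo translations and dilations.
\end{itemize}
\end{theo}

Parts (i) and (ii) are contained in Theorems 1.5 and 1.9 of \cite{ZLL}. Part (iii) is the Palais--Smale property \cite[Proposition 5.1]{KKSV} at the critical mass, which equals $M(Q)$ by (i). It requires space-time bounds for the quintic Schr\"odinger equation up to mass $2M(Q)$ in the normalization of \cite{KKSV}, and Dodson \cite{D1} provides them below $2\sqrt{6/5}\,M(Q)$. For this endpoint case see also \cite[Section 4 and Appendix A]{ZLL}.

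By (i), stability and weak lower semicontinuity of norms, it suffices to prove our upper bounds for Schwartz data. The corresponding solutions remain Schwartz \cite{K}. \emph{From Section 3 on, all solutions are Schwartz and satisfy \eqref{SA}.}

\begin{lemm}\label{core}
For each $\eta>0$ there is $K$ with the following property. If $u$ satisfies \eqref{SA}, then $\R$ is the union of two closed half-lines, on each of which $S(u)\leq K$, and a compact, possibly empty, interval $I$ on which $\dist(u(t),\cQ)\leq\eta$.
\end{lemm}

\pf Let $I$ be the set of $t$ for which $S_{(-\infty,t]}(u)\geq K$ and $S_{[t,\infty)}(u)\geq K$. These two quantities are continuous and monotone in $t$, and they vanish at $-\infty$ and $+\infty$ respectively. So only the bound on the distance needs proof.

If it fails for every $K$, we find $u_k,t_k$ with $\dist(u_k(t_k),\cQ)>\eta$ for which both quantities tend to infinity. By Theorem \ref{known}(i) and (iii), a subsequence of $u_k(t_k)$ converges modulo symmetries to some $\phi\notin\cQ$ of mass $M(Q)$. By stability, the solution with data $\phi$ has infinite norm in both time directions. This contradicts (ii). \fim

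Finally, let
\[
\Lambda f=\tfrac12f+yf',\qquad W=5Q^4,\qquad \cL=-\partial_y^2+1-W,\qquad q=\|Q\|_1 .
\]
Direct computation gives
\begin{equation}\label{alg}
\cL Q'=0,\qquad\cL\Lambda Q=-2Q,\qquad(\Lambda Q,Q)=0,\qquad\int\Lambda Q=-\frac q2 .
\end{equation}
Thus $\Theta(y)=\int_0^y\Lambda Q$ is odd and $\Theta(\pm\infty)=\mp q/4$. We also need the virial form
\[
\mathcal H(f)=\int 3f_y^2+(1-W+yW')f^2 .
\]
There is $c_0>0$ such that every real $f\in H^1(\R)$ satisfies
\begin{equation}\label{coer}
\min\{\mathcal H(f),(\cL f,f)\}\geq c_0\|f\|_{H^1}^2-c_0^{-1}\big[(f,Q)^2+(f,\Lambda Q)^2+(f,y\Lambda Q)^2\big].
\end{equation}
For $\mathcal H$ this is \cite[Proposition 4]{MM1}, in the form used for \cite[Lemma 3.4]{MMR1}. For $\cL$ see \cite[Lemma 2.1]{MMR1}.

\section{Modified virial functional}

Let $\eta_0$ be a small absolute constant. A compact interval $I$ is a \emph{soliton interval} if $\dist(u(t),\cQ)\leq\eta$ on $I$ for some $\eta\leq\eta_0$. After replacing $u$ by $-u$ if necessary, the implicit function theorem gives smooth functions $\lambda>0$ and $z$ on $I$ such that
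\begin{gather*}
u(t,x)=\lambda^{-1/2}(Q+\e)(\tau,y),\qquad y=\frac{x-z}{\lambda},\qquad\frac{d\tau}{dt}=\lambda^{-3},\\
(\e,\Lambda Q)=(\e,y\Lambda Q)=0,\qquad\|\e\|_2\lesssim\eta
\end{gather*}
(see \cite{MM1,DG}). The required nondegeneracy follows from parity and $(Q',y\Lambda Q)=\|\Lambda Q\|_2^2$. We denote by $J$ the interval described by $\tau$, and call it a soliton interval too.

With $a=\lambda_\tau/\lambda$, $b=z_\tau/\lambda-1$ and $R=(Q+\e)^5-Q^5-W\e$, the equation becomes
\begin{equation}\label{eps}
\e_\tau=(\cL\e)_y+a\Lambda Q+bQ'+a\Lambda\e+b\e_y-R_y .
\end{equation}
Conservation of mass reads
\begin{equation}\label{mu}
\mu:=\delta+\|\e\|_2^2=-2(\e,Q).
\end{equation}
We put $\bar\mu=\max_J\mu\lesssim\eta$, and measure the local size of $\e$ by
\[
n_0=\|\jy^{-1}\e\|_2,\qquad n_1=\|\jy^{-1}\e\|_{H^1}.
\]
By \eqref{mu}, we have $\mu\lesssim n_0\leq\min\{n_1,\mu^{1/2}\}$.

\begin{lemm}\label{mod}
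One can write $a=a_1+a_2$ and $b=b_1+b_2$ so that
\begin{gather}
|a_1|+|b_1|\lesssim n_0,\qquad|a_2|+|b_2|\lesssim n_1^2,\label{ab}\\
\e_\tau=(\cL\e)_y+a_1\Lambda Q+b_1Q'+r,\qquad\|r\|_*\lesssim n_1^2 .\label{eps2}
\end{gather}
Let $G=-(W\e)_y+a_1\Lambda Q+b_1Q'$. If $\psi$ is smooth and bounded and its first three derivatives are $O(\jy^{-2})$, then
\begin{equation}\label{vir}
\frac d{d\tau}\int\psi\e^2=-\int\big[3\psi'\e_y^2+(\psi'-\psi''')\e^2\big]+2(\psi\e,G)+O_\psi(\mu^{1/2}n_1^2).
\end{equation}
\end{lemm}

\pf The fundamental theorem of calculus gives $\|\jy^{-1}\e\|_\infty\lesssim n_1$ and $\|\jy^{-1}\e^2\|_\infty\lesssim\|\e\|_2n_1$. Since $|R|\lesssim\e^2+|\e|^5$, it follows that
\begin{equation}\label{R}
\|\jy^{-2}R\|_2\lesssim n_1^2,\qquad\int\jy^{-2}(|\e|^3+\e^6)\lesssim\mu^{1/2}n_1^2 .
\end{equation}
Define $a_1=(\e,\cL(\Lambda Q)')/\|\Lambda Q\|_2^2$ and $b_1=(\e,\cL(y\Lambda Q)')/\|\Lambda Q\|_2^2$. Pairing \eqref{eps} with $\Lambda Q$ and $y\Lambda Q$ gives $|a_2|+|b_2|\lesssim(|a|+|b|)n_0+n_1^2$. As $n_0$ is small, this proves \eqref{ab} and also $(|a|+|b|)n_0\lesssim n_1^2$. Now \eqref{eps2} follows from \eqref{R} and $\|\Lambda\e\|_*+\|\e_y\|_*\lesssim n_0$.

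Multiplying \eqref{eps} by $2\psi\e$ and integrating gives \eqref{vir} with the remainder
\[
2(\psi\e,a_2\Lambda Q+b_2Q')-\int(ay+b)\psi'\e^2+2\int(\psi\e)_yR .
\]
The first two terms are $O_\psi\big(\|\e\|_2(n_1^2+(|a|+|b|)n_0)\big)$. For the third, use \eqref{R} and the identity
\[
\int(\psi\e)_yQ^{5-k}\e^k=\int\Big[\psi'Q^{5-k}-\frac{(\psi Q^{5-k})'}{k+1}\Big]\e^{k+1},\qquad2\leq k\leq5 .
\]
\fim

Note that $\|\jy^2G\|_2\lesssim n_1$. Taking $\psi=1$ in \eqref{vir}, we obtain
\begin{equation}\label{dmu}
\mu_\tau=2(\e,G)+O(\mu^{1/2}n_1^2)=O(n_1^2).
\end{equation}

The form $\mathcal H$ does not control the direction $Q$, which by \eqref{mu} costs a term of size $\mu^2$. We recover this term by adding a correction to the usual virial.

\begin{prop}\label{V}
There are an absolute constant $c>0$ and a function $V\in C^1(J)$ such that $|V|\leq\mu$ and $V_\tau\geq c\,n_1^2$.
\end{prop}

\pf Let $B$ be large, $\psi=B\arctan(y/B)$ and $w=\sqrt{\psi'}\,\e$. In this proof, constants without a subscript $B$ are independent of $B$. We have $n_0\leq\|w\|_2$, $n_1\lesssim\|w\|_{H^1}$ and
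\[
\sqrt{\psi'}\,\e_y=w_y+O(B^{-1})w,\qquad|\psi'''|\lesssim B^{-2}\psi',\qquad|\psi-y|+\Big|\frac\psi{\psi'}-y\Big|\lesssim\frac{|y|^3}{B^2}.
\]
Since $-2(\psi\e,(W\e)_y)=\int(\psi'W-\psi W')\e^2$, the quadratic terms of \eqref{vir} that do not contain $a_1$ or $b_1$ add up to $-\mathcal H(w)+O(B^{-1})\|w\|_{H^1}^2$.

Next we use the orthogonality conditions, \eqref{mu} and $yQ'=\Lambda Q-Q/2$. They show that each of
\[
(\psi\e,\Lambda Q),\quad(\psi\e,Q'),\quad(w,Q),\quad(w,\Lambda Q),\quad(w,y\Lambda Q)
\]
is $O(\mu+B^{-2}\|w\|_2)$. Hence \eqref{coer} and \eqref{ab} give, for large $B$,
\begin{equation}\label{V1}
-\frac d{d\tau}\int\psi\e^2\geq\frac{c_0}2\|w\|_{H^1}^2-C_1\mu^2-C_B\mu^{1/2}n_1^2 .
\end{equation}

Now let $\Theta_B=\chi(y/B)\Theta$. This function is odd, so $(\Lambda Q,\Theta_B)=0$. Moreover
\[
|(Q',\Theta_B)|+\|\langle y/B\rangle\cL(\Theta_B'-\Lambda Q)\|_2\lesssim B^{-1/2}.
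\]
Since $(\e,\cL\Lambda Q)=\mu$, equation \eqref{eps2} yields
\[
\frac d{d\tau}(\e,\Theta_B)=-\mu+O(B^{-1/2}\|w\|_2)+O_B(n_1^2).
\]
Using \eqref{dmu} and $\mu\lesssim\|w\|_2$, we deduce
\begin{equation}\label{V2}
-\frac d{d\tau}\big[\mu\,(\e,\Theta_B)\big]\geq\mu^2-CB^{-1/2}\|w\|_2^2-C_B\mu^{1/2}n_1^2 .
\end{equation}
Add $C_1$ times \eqref{V2} to \eqref{V1}. Fix $B$ large and then $\eta_0$ small. A small positive multiple of $-\int\psi\e^2-C_1\mu\,(\e,\Theta_B)$ then has the required properties. \fim

From Proposition \ref{V} and \eqref{dmu} we get, for $[\tau_1,\tau_2]\subset J$,
\begin{equation}\label{dec}
\int_{\tau_1}^{\tau_2}n_1^2\,d\tau+\max_{[\tau_1,\tau_2]}\mu\lesssim\mu(\tau_1)+\mu(\tau_2).
\end{equation}
Also $\mu\geq\max\{\delta,|V|\}$. Changing variables from $\tau$ to $V$, we find that every nonincreasing function $f\geq0$ satisfies
\begin{equation}\label{layer}
\int_Jn_1^2f(\mu)\,d\tau\lesssim\int_0^{\bar\mu}f(\max\{\delta,v\})\,dv .
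\end{equation}

Call a time $\tau$ \emph{quiet} if $n_0(\tau)\leq\mu(\tau)^{3/4}$, and let $\mathcal B\subset J$ be the set of times that are not quiet. On $\mathcal B$ we have $1\leq n_1^2\mu^{-3/2}$ and $|a|\lesssim n_1^2\mu^{-3/4}$, while $\mu^2\lesssim n_1^2$ on all of $J$. So \eqref{layer} gives, for every $K\geq1$,
\begin{equation}\label{meas}
|\{\mu\geq K\delta\}|\lesssim\frac1{K\delta},\qquad|\mathcal B|\lesssim\delta^{-1/2},\qquad\int_{\mathcal B}|a|\,d\tau+\int_J\mu^{5/4}d\tau\lesssim\bar\mu^{1/4}.
\end{equation}
In particular $|J|\lesssim1/\delta$.

\section{Almost conservation law}

\begin{prop}\label{ACL}
Let $h=\mu/\lambda^2$. If $\tau_1,\tau_2\in J$ are quiet, then
\begin{equation}\label{acl}
|\log h(\tau_1)-\log h(\tau_2)|\lesssim\bar\mu^{1/4}.
\end{equation}
Moreover,
\begin{equation}\label{ratio}
\max_J\lambda\lesssim\delta^{-1/2}\min_J\lambda .
\end{equation}
\end{prop}

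\begin{rema}
Neither the length of $J$ nor any norm stronger than $L^2$ enters \eqref{acl}. The power $\lambda^2$ in $h$ is what produces the exponent $s/2$ in Theorem \ref{T1}.
\end{rema}

By \eqref{dmu} and \eqref{ab},
\begin{equation}\label{dh}
h_\tau=2\lambda^{-2}\big[(\e,G)+2a_1(\e,Q)\big]+O(\lambda^{-2}\mu^{1/2}n_1^2).
\end{equation}
The bracket is quadratic in $\e$ and is too large to be estimated directly. The next lemma shows that it cancels at each temporal frequency.

\begin{lemm}\label{ODE}
Let $\omega=\xi+\xi^3$ with $\xi\in\R$, and let $\alpha,\beta\in\mathbb C$. Suppose that the Schwartz functions $f,\rho$ satisfy
\begin{equation}\label{ode}
i\omega f=(\cL f)'+\alpha\Lambda Q+\beta Q'+\rho ,
\end{equation}
and put $g=-(Wf)'+\alpha\Lambda Q+\beta Q'$. Then
\[
\big|\re\big[(f,g)+2\bar\alpha(f,Q)\big]\big|\lesssim\frac{\|\rho\|_*}{1+\xi^2}\big(\|\jy^{-1}f\|_{H^1}+|\alpha|+|\beta|\big).
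\]
\end{lemm}

\pf We compute $\re(f-f'',g)$ in two ways. First write $f-f''=\cL f+Wf$. By \eqref{alg}, the identity $\re(Wf,(Wf)')=0$ and \eqref{ode},
\begin{align*}
\re(f-f'',g)&=\re\big((\cL f)'+\alpha\Lambda Q+\beta Q',Wf\big)-2\re[\bar\alpha(f,Q)]\\
&=-\re(\rho,Wf)-2\re[\bar\alpha(f,Q)].
\end{align*}
Second, with $D=-i\partial_y$, equation \eqref{ode} reads $(D+D^3-\xi-\xi^3)f=i(g+\rho)$. Therefore
\[
(D^2-\xi^2)f=i\nu(D)(g+\rho),\qquad\nu(k)=\frac{k+\xi}{1+k^2+k\xi+\xi^2}.
\]
The symbol $\nu$ is real, so $\re(i\nu(D)g,g)=0$ and
\[
\re(f-f'',g)=(1+\xi^2)\re(f,g)+\re(i\rho,\nu(D)g).
\]
Comparing the two expressions, we obtain
\[
(1+\xi^2)\re\big[(f,g)+2\bar\alpha(f,Q)\big]=2\xi^2\re[\bar\alpha(f,Q)]-\re(\rho,Wf)-\re(i\rho,\nu(D)g).
\]

Pairing \eqref{ode} with $Q$ gives $i\omega(f,Q)=(\rho,Q)$. Since $\xi^2\leq|\omega|$, the first term on the right is $O(|\alpha|\|\rho\|_*)$. The second is $O(\|\rho\|_*\|\jy^{-1}f\|_{H^1})$. For the third, the denominator of $\nu$ is at least $1+(k^2+\xi^2)/2$, so $|\nu|+|\nu'|+|\nu''|\lesssim\langle k\rangle^{-1}$ uniformly in $\xi$. By Plancherel's theorem,
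\[
\|\jy^2\nu(D)g\|_{H^1}\lesssim\|\jy^2g\|_2\lesssim\|\jy^{-1}f\|_{H^1}+|\alpha|+|\beta| .
\]
\fim

\noindent\textbf{Proof of Proposition \ref{ACL}. } Let $\tau_1<\tau_2$ be quiet. Let $\tau_*$ be one of the two at which $\mu$ is largest, and set
\[
\mu_*=\mu(\tau_*),\qquad J'=\{\tau\in[\tau_1,\tau_2]:|\tau-\tau_*|\leq1/\mu_*\}.
\]
By \eqref{dec}, $\mu\lesssim\mu_*$ on $J'$ and $\int_{J'}n_1^2\lesssim\mu_*$. By \eqref{ab} and the Cauchy--Schwarz inequality, $\int_{J'}|a|\lesssim1$. Hence $\lambda\sim\lambda_*:=\lambda(\tau_*)$ on $J'$.

\medskip
\textbf{Step 1.} We claim that
\begin{equation}\label{step}
\Big|\frac{h(\tau')}{h(\tau_*)}-1\Big|\lesssim\mu_*^{1/4}+\mu_*^{-1/2}n_0(\tau')\qquad\text{for all }\tau'\in J'.
\end{equation}
Let $J''$ be the interval with endpoints $\tau_*$ and $\tau'$. Define
\[
(f,\alpha,\beta)(\omega)=\int_{J''}e^{-i\omega\tau}\lambda^{-1}(\e,a_1,b_1)\,d\tau .
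\]
By \eqref{eps2} and an integration by parts, \eqref{ode} holds with
\[
\rho(\omega)=\int_{J''}e^{-i\omega\tau}\lambda^{-1}(r-a\e)\,d\tau-\big[e^{-i\omega\tau}\lambda^{-1}\e\big]_{\partial J''}.
\]
Since $\tau_*$ is quiet, $\sup_\omega\|\rho(\omega)\|_*\lesssim\lambda_*^{-1}(\mu_*^{3/4}+n_0(\tau'))$. Also $\int(1+\xi^2)^{-2}d\omega<\infty$, because $d\omega=(1+3\xi^2)d\xi$. Plancherel's theorem in time, Lemma \ref{ODE} and the Cauchy--Schwarz inequality in $\omega$ now give
\[
\Big|\int_{J''}\lambda^{-2}\big[(\e,G)+2a_1(\e,Q)\big]d\tau\Big|\lesssim\lambda_*^{-2}\big(\mu_*^{3/4}+n_0(\tau')\big)\Big(\int_{J''}n_1^2\Big)^{1/2}.
\]
We integrate \eqref{dh} over $J''$ and divide by $h(\tau_*)=\mu_*\lambda_*^{-2}$. This proves \eqref{step}.

\medskip
\textbf{Step 2.} On $J'$ we have $h/h(\tau_*)\sim\mu/\mu_*$ and $n_0\leq\mu^{1/2}$. Thus \eqref{step} prevents $\mu/\mu_*$ from being small, and $\mu\sim\mu_*$ on $J'$.

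If $J'=[\tau_1,\tau_2]$, then \eqref{step} at the other endpoint gives \eqref{acl}. Otherwise $|J'|=1/\mu_*$, and the half of $J'$ farther from $\tau_*$ contains a point $\tau'$ with $n_0(\tau')^2\lesssim\mu_*^2$. This point is quiet, because $\mu(\tau')\sim\mu_*$ is small. By \eqref{step},
\[
|\log h(\tau')-\log h(\tau_*)|\lesssim\mu_*^{1/4}\lesssim\Big|\int_{\tau_*}^{\tau'}\mu^{5/4}d\tau\Big| .
\]
Replace the endpoint $\tau_*$ by $\tau'$ and repeat the argument. Each repetition shortens the interval by at least $1/(2\bar\mu)$, so the process stops. The total error is $O(\bar\mu^{1/4}+\int_J\mu^{5/4})$, and \eqref{acl} follows from \eqref{meas}.

Since $\delta\leq\mu\leq1$, estimate \eqref{acl} gives $\lambda(\tau_1)\lesssim\delta^{-1/2}\lambda(\tau_2)$ for any two quiet times. By \eqref{meas}, $\log\lambda$ varies by $O(1)$ on each component of $\mathcal B$. This proves \eqref{ratio}. \fim

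\section{Global theory}

To pass from \eqref{ratio} to Theorem \ref{T1}, we must show that no frequencies much larger than $1/\min\lambda$ are created on a soliton interval $I$. We begin with a version of Kato's smoothing estimate along the path of the solitary wave.

For a function $f$ on $I\times\R$ put $\tilde f(\tau,y)=\lambda^{1/2}f(t,z+\lambda y)$ and
\[
\|f\|_Y=\|\jy^{-1}\tilde f\|_{L^2_\tau H^1_y},\qquad\|f\|_Z=\|f\|_X+\|f\|_Y .
\]
Note that $\|\tilde f\|_{L^8_{\tau,y}}=\|f\|_{L^8_{t,x}}$.

\begin{lemm}\label{Z}
Let $t_0\in I$, and suppose that
\[
f_t+f_{xxx}=\partial_xF+\lambda^{-7/2}(\partial_yg_1+g_2+g_3)(\tau,y)
\]
on $I$, all functions being Schwartz in space. Then
\[
\|f\|_Z\lesssim\|f(t_0)\|_2+\|F\|_{L^1_xL^2_t}+\|\jy(g_1,g_2)\|_{L^2_{\tau,y}}+\|g_3\|_{L^1_\tau L^2_y}.
\]
\end{lemm}

\pf Let $\mathcal G$ be $\lambda^{7/2}$ times the right-hand side of the equation. As in \eqref{vir},
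\[
\frac d{d\tau}\int\psi\tilde f^2=-\int\big[3\psi'\tilde f_y^2+(\psi'-\psi''')\tilde f^2\big]-\int(ay+b)\psi'\tilde f^2+2(\psi\tilde f,\mathcal G).
\]
Take $\psi=\arctan(y/2)$, for which $\psi'''\leq\psi'/2$. By \eqref{ab} and \eqref{dec}, the time integral of the term containing $a$ and $b$ is $O(\|f\|_{L^\infty L^2}\|f\|_Y+\|f\|_{L^\infty L^2}^2)$. Using also the identity with $\psi$ replaced by $1$, we get
\begin{equation}\label{Z1}
\|f\|_{L^\infty L^2}^2+\|f\|_Y^2\lesssim\|f(t_0)\|_2^2+\int_J\big(|(\tilde f,\mathcal G)|+|(\psi\tilde f,\mathcal G)|\big)d\tau .
\end{equation}
By linearity we may treat the sources one at a time.

Suppose that only $F$ is present. Then \eqref{lin} bounds $\|f\|_X+\|f_x\|_{L^\infty_xL^2_t}$. By Sobolev's inequality in $y$, $\|\lambda^{-1}\psi'f\|_{L^\infty_xL^2_t}\lesssim\|f\|_Y$. So the integral in \eqref{Z1} is $O\big(\|F\|_{L^1_xL^2_t}(\|f_x\|_{L^\infty_xL^2_t}+\|f\|_Y)\big)$, and the claim follows.

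If $F=0$, that integral is $O(\|f\|_Y\|\jy(g_1,g_2)\|_{L^2}+\|f\|_{L^\infty L^2}\|g_3\|_{L^1L^2})$. This gives the bound in $L^\infty L^2\cap Y$. For the contributions of $f(t_0)$ and $g_3$, the bound in $X$ is \eqref{lin}.

For $g_1,g_2$ we use the argument of Christ and Kiselev \cite{CK}. Normalize $\|\jy(g_1,g_2)\|_{L^2}=1$ and consider $t\geq t_0$; the case $t\leq t_0$ is the same. Bisect the time interval repeatedly, so that each of the $2^j$ intervals of generation $j$ carries norm at most $2^{-j/2}$. The Duhamel integral is the sum, over $j\geq1$ and over the pairs $I'<I''$ of generation $j$ with the same parent, of
\[
\mathbf 1_{I''}(t)\int_{I'}e^{-(t-t')\partial_x^3}\big(\lambda^{-7/2}\mathcal G\big)(t')\,dt' .
\]
By the $L^\infty L^2$ bound, each integral is a free wave of $L^2$ norm $O(2^{-j/2})$, and the expansion converges in $L^\infty L^2$. For fixed $j$ the intervals $I''$ are disjoint. By \eqref{lin} and \eqref{sub}, generation $j$ contributes $O(2^{j/5-j/2})$ to the norm in $L^5_xL^{10}_t\cap L^8_{t,x}$, and this is summable. \fim

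We shall use the following remark twice. Let $s>0$, and let $\gamma\geq0$ be a bounded function on $(0,\infty)$. Iterating the first inequality below gives $\gamma(N)\leq\sum_{j\geq0}2^{-j}10^{-js}\gamma_0(10^{-j}N)$, so
\begin{equation}\label{iter}
\gamma(N)\leq\gamma_0(N)+\frac{\gamma(N/10)}{2\cdot10^{s}}\ \text{ for all }N\quad\Longrightarrow\quad\|\gamma\|\leq2\|\gamma_0\|,
\end{equation}
where the norm is that of $L^2(N^{2s-1}dN)$.

\begin{prop}\label{Hs}
Let $s>0$. If $\bar\mu$ is small enough in terms of $s$, then for $t,t_0\in I$
\[
\|u(t)\|_{\dot H^s}\leq C_s\big(\|u(t_0)\|_{\dot H^s}+\lambda_0^{-s}\big),\qquad\text{where }\lambda_0=\min_J\lambda .
\]
\end{prop}

\pf Let $v=u-\lambda^{-1/2}Q(y)$, so that $\tilde v=\e$. Put $H(Q,\e)=(Q+\e)^5-Q^5-\e^5$. By \eqref{eps}, $v$ solves the equation of Lemma \ref{Z} with
\[
F=-v^5,\quad g_1=-H(Q,\e),\quad g_2=a_1\Lambda Q+b_1Q',\quad g_3=a_2\Lambda Q+b_2Q'.
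\]
Since $|H|\lesssim Q(|\e|+\e^4)$, estimates \eqref{ab} and \eqref{dec} give
\[
\|v\|_Z\lesssim\bar\mu^{1/2}+\|v\|_{L^8}^4+\|v\|_{L^5_xL^{10}_t}^5 .
\]
The same holds on every subinterval, so a continuity argument yields $\|v\|_Z\lesssim\bar\mu^{1/2}$.

Define $\gamma(N)=\|P_{>N}v\|_Z$ if $N\lambda_0\geq1$, and $\gamma(N)=0$ otherwise. In the variable $y$, the operator $P_{>N}$ becomes $P_{>N\lambda}$. For $N\lambda\geq1$ it is uniformly bounded on $L^2(\jy^{\pm2}dy)$. Hence $\gamma\lesssim\bar\mu^{1/2}$.

Let $N\lambda_0\geq K\geq10$. Write $v=v_l+v_h$, $\e=\e_l+\e_h$ and $Q=Q_l+Q_h$, where the index $l$ denotes $P_{\leq N/10}$ in $x$, that is, $P_{\leq N\lambda/10}$ in $y$. The operator $P_{>N}$ annihilates $v_l^5$ and $H(Q_l,\e_l)$. In particular
\[
\|P_{>N}v^5\|_{L^1_xL^2_t}\lesssim\|v^5-v_l^5\|_{L^1_xL^2_t}\lesssim\bar\mu^2\gamma(N/10).
\]
Next,
\[
|H(Q,\e)-H(Q_l,\e_l)|\lesssim Q\,(1+|\e|^3+|\e_l|^3)|\e_h|+|Q_h|(|\e_l|+\e_l^4).
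\]
The function $\e_h$ is obtained from $(N\lambda)^{-1}\partial_y\e_h$ by applying the symbol $(1-\chi(20\xi))/(i\xi)$ at frequency scale $N\lambda$. The kernel of this symbol is integrable against $\jy$, so
\[
\|\jy^{-1}\e_h\|_2\lesssim K^{-1}\|\jy^{-1}\partial_y\e_h\|_2 .
\]
Finally, $Q_h$, $P_{>N\lambda}\Lambda Q$ and $P_{>N\lambda}Q'$ are bounded pointwise by $C_s(N\lambda_0)^{-s-1}\jy^{-2}$. We apply Lemma \ref{Z} to $P_{>N}v$, placing each factor of the quartic terms in $L^8$. The result is
\[
\gamma(N)\leq C\|P_{>N}v(t_0)\|_2+C(K^{-1}+\bar\mu^{3/2})\gamma(N/10)+C_s\langle N\lambda_0\rangle^{-s-1}.
\]
Choose $K$ large and $\bar\mu$ small, so that $C(K^{-1}+\bar\mu^{3/2})\leq10^{-s}/2$. After increasing $C_s$, the inequality holds for all $N>0$. By \eqref{iter} and \eqref{LP}, $\|v(t)\|_{\dot H^s}\lesssim\|v(t_0)\|_{\dot H^s}+\lambda_0^{-s}$. Since $\|u-v\|_{\dot H^s}=\lambda^{-s}\|Q\|_{\dot H^s}$, the proof is complete. \fim

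\noindent\textbf{Proof of Theorem \ref{T1}. } The case $s=0$ is conservation of mass, so let $s>0$. Apply Lemma \ref{core} with $\eta$ so small that Proposition \ref{Hs} holds on $I$.

For $t_0\in I$ we have
\[
\lambda(t_0)^s\|u(t_0)\|_{\dot H^s}=\|Q+\e\|_{\dot H^s}\geq\|P_{>1}Q\|_2-\|\e\|_2\gtrsim1 .
\]
Together with \eqref{ratio}, this gives $\lambda_0^{-s}\lesssim\delta^{-s/2}\|u(t_0)\|_{\dot H^s}$. By Proposition \ref{Hs},
\[
\|u(t)\|_{\dot H^s}\lesssim\delta^{-s/2}\|u(t_0)\|_{\dot H^s}\qquad\text{for }t,t_0\in I.
\]

By \eqref{s1} below, the $\dot H^s$ norm changes only by a bounded factor outside $I$. Indeed, by \eqref{sub} each of the two half-lines splits into $O_s(1)$ intervals on which $\|u\|_{L^5_xL^{10}_t}$ is as small as we like in terms of $s$. On such an interval, containing $t_0$, the function $\gamma(N)=\|P_{>N}u\|_X$ is bounded. By \eqref{lin} and $P_{>N}(P_{\leq N/10}u)^5=0$, it satisfies
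\[
\gamma(N)\leq C\|P_{>N}u(t_0)\|_2+C\|u\|_{L^5_xL^{10}_t}^4\gamma(N/10).
\]
Then \eqref{iter} and \eqref{LP} give, on this interval,
\begin{equation}\label{s1}
\|u(t)\|_{\dot H^s}\lesssim\|u(t_0)\|_{\dot H^s}.
\end{equation}
This proves \eqref{main}.

For the optimality, let $s\leq1$ and take $u(0)=cQ$ with $c^2=1-\delta/M(Q)$. Since $E(Q)=0$,
\[
2E(u)=c^2(1-c^4)\|Q'\|_2^2\sim c^2\delta .
\]
By Theorem \ref{known}(i) and \eqref{lin}, $u\in L^8(\R^2)$. Hence $\|u(t_k)\|_6\to0$ along a sequence of times, and $\|u_x(t_k)\|_2^2\to2E(u)$. By interpolation, for large $k$,
\[
\|u(t_k)\|_{\dot H^s}\lesssim c\,\delta^{s/2}\sim\delta^{s/2}\|u(0)\|_{\dot H^s}.
\]
The solution with data $u(t_k)$ satisfies the reverse inequality. \fim

\section{The sharp constant}

We first express the space-time norm through the length of $J$.

\begin{lemm}\label{SJ}
Let $T\geq2$. If $\bar\mu$ is small enough in terms of $T$, then
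\[
\big|S_I(u)-\|Q\|_{10}^5|J|\big|\leq C(1+|J|/T),
\]
where $C$ is an absolute constant.
\end{lemm}

\pf Split $J$ into $\lceil|J|/T\rceil$ pieces of equal length $T'\leq T$. By the symmetries we may assume that a given piece is $[0,T']$, with $t=z=0$ and $\lambda=1$ at $\tau=0$.

By \eqref{ab} and \eqref{dec}, $\int_0^{T'}(|a|+|b|)\lesssim(T\bar\mu)^{1/2}$. So at the end of the piece $t=T'+o(1)$ and $z=T'+o(1)$ as $\bar\mu\to0$. By stability, $u-Q(x-t)$ is $o(1)$ in $L^5_xL^{10}_t$ on $0\leq t\leq T+1$. Furthermore,
\[
\Big(\int_0^{T'}Q(x-t)^{10}dt\Big)^{1/2}=\|Q\|_{10}^5\mathbf 1_{[0,T']}(x)+O(e^{-|x|}+e^{-|x-T'|}).
\]
Thus $S(u)=\|Q\|_{10}^5T'+O(1)$ on the piece. The same holds if the integral in $x$ is restricted to the interval between the initial and final values of $z$.

Now \eqref{sub} gives the upper bound. If there is more than one piece, then $T'\geq1$, so the restricted intervals do not overlap. This gives the lower bound. \fim

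It remains to show that the largest limiting value of $\delta|J|$ is
\[
\Sigma_*=\frac{\pi^2q^2}{64}.
\]
We use the slow time $\sigma=\delta\tau$. Beyond the end of a soliton interval, $\lambda$ and $z$ are extended by constants and all other functions by zero.

\begin{lemm}\label{slow}
Consider a sequence of solutions with $\delta\to0$ and soliton intervals $J=[0,\tau_\delta]$. Assume that $\lambda(0)=1$, $z(0)=0$, the time $0$ is quiet, $\bar\mu=O(\delta)$, and $\delta\tau_\delta\to\Sigma\in(0,\infty)$. Then, along a subsequence, $\mu(0)/\delta\to m_0$ and there is a positive $\ell\in H^1(0,\Sigma)$ such that, as functions of $\sigma$,
\begin{gather*}
\lambda\to\ell\quad\text{and}\quad\delta z\to\zeta:=\int_0^\sigma\ell\quad\text{uniformly},\\
a_1/\delta\rightharpoonup\alpha:=\ell'/\ell\quad\text{and}\quad\mu/\delta\to m:=m_0\ell^2\quad\text{in }L^2(0,\Sigma).
\end{gather*}
The last convergence is uniform on the set of quiet times.
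\end{lemm}

\pf By \eqref{dec}, $\int(n_1/\delta)^2d\sigma=\delta^{-1}\int n_1^2d\tau=O(1)$. By \eqref{ab}, $a_1/\delta$ and $b_1/\delta$ are bounded in $L^2(d\sigma)$, and $\int(|a_2|+|b_2|)d\tau\to0$. Let $\alpha$ be a weak limit of $a_1/\delta$. Then $\log\lambda\to\int_0^\sigma\alpha$ and $\delta z=\int_0^\sigma\lambda(1+b)\to\zeta$ uniformly.

By Proposition \ref{ACL}, $\mu=\mu(0)\lambda^2(1+O(\delta^{1/4}))$ at quiet times. By \eqref{meas}, the other times have $\sigma$-measure $O(\delta^{1/2})$, and $\mu/\delta$ is bounded there. \fim

\begin{prop}\label{upper}
For any sequence of solutions with $\delta\to0$ and any soliton intervals $J$, we have $\limsup\delta|J|\leq\Sigma_*$.
\end{prop}

\pf Fix $K\geq1$. Replace $J$ by the smallest interval that contains all quiet times with $\mu\leq K\delta$. By \eqref{meas}, this lowers $\delta|J|$ by $O(K^{-1}+\delta^{1/2})$. Since $K$ is arbitrary, it suffices to treat the new intervals, and we may assume that $\delta|J|\to\Sigma>0$. Their endpoints are quiet, and $\bar\mu\lesssim K\delta$ by \eqref{dec}. After using the symmetries we can apply Lemma \ref{slow}.

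\medskip
\textbf{Step 1: the limit profile.} We may assume that $b_1/\delta\rightharpoonup\beta$ in $L^2(d\sigma)$ and that $\e/\delta\rightharpoonup U$ in $L^2(\jy^{-2}dy\,d\sigma)$. Divide \eqref{eps2} by $\delta$. The left side becomes $\e_\sigma$, which tends to zero in distributions. Also $\int\|r/\delta\|_*d\sigma=\int\|r\|_*d\tau\to0$. Hence $(\cL U)_y+\alpha\Lambda Q+\beta Q'=0$, and for almost every $\sigma$
\[
\cL U=c(\sigma)-\alpha\Theta-\beta Q .
\]
Pair this with $\Lambda Q$. By \eqref{alg}, \eqref{mu} and parity, $m=-2(U,Q)=-cq/2$. Thus $\cL U$ is bounded in $y$, with limits
\[
g_\pm=-\frac{2m}q\pm\frac{q\alpha}4\qquad\text{as }y\to\pm\infty .
\]

\textbf{Step 2: the mass flux.} For $A>0$ let
\[
\psi=\frac1\pi\Big(\arctan\frac{y-A}2+\arctan\frac{y+A}2\Big),\qquad\phi_\pm=\frac2{\pi(4+(y\mp A)^2)} .
\]
Then $|\psi|\leq1$ and $\psi'=\phi_++\phi_-$. Each $\phi_\pm-\phi_\pm''$ is a probability density, so by the Cauchy--Schwarz inequality
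\[
\int(\psi'-\psi''')\e^2\geq\sum_\pm(\e,\phi_\pm-\phi_\pm'')^2 .
\]
Moreover $|(\psi\e,G)|\lesssim\vartheta_An_1^2$, where $\vartheta_A=\|\jy^{-1}\psi\|_\infty\to0$ as $A\to\infty$.

Integrate \eqref{vir} over $J$, divide by $\delta$, and recall that $\|\e\|_2^2=\mu-\delta$. Since the endpoints are quiet, weak lower semicontinuity gives
\[
\int_0^\Sigma\sum_\pm(U,\phi_\pm-\phi_\pm'')^2d\sigma\leq m(0)+m(\Sigma)-2+CK\vartheta_A .
\]
For almost every $\sigma$, $(U,\phi_\pm-\phi_\pm'')=(\cL U+WU,\phi_\pm)\to g_\pm$ as $A\to\infty$. Fatou's lemma yields
\begin{equation}\label{flux}
\int_0^\Sigma\Big(\frac{8m^2}{q^2}+\frac{q^2\alpha^2}8\Big)d\sigma\leq m(0)+m(\Sigma)-2 .
\end{equation}

\textbf{Step 3: the variational inequality.} Put $\theta=\pi\sigma/\Sigma$. Since $m'=2\alpha m$,
\begin{align*}
m(0)+m(\Sigma)&=-\int_0^\Sigma(m\cos\theta)'d\sigma=\int_0^\Sigma\Big(-2\alpha m\cos\theta+\frac\pi\Sigma m\sin\theta\Big)d\sigma\\
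&\leq\int_0^\Sigma\Big(\frac{q^2\alpha^2}8+\frac{8m^2}{q^2}\cos^2\theta+\frac{8m^2}{q^2}\sin^2\theta+\frac{\pi^2q^2}{32\Sigma^2}\Big)d\sigma .
\end{align*}
Comparing with \eqref{flux}, we find $2\leq\pi^2q^2/(32\Sigma)$, that is, $\Sigma\leq\Sigma_*$. \fim

The case of equality in Step 3 indicates how to choose the data.

\begin{prop}\label{lower}
Let $0<\Sigma_1<\Sigma_*/2$. For all small $\delta$ there is a solution with mass gap $\delta$ that has a soliton interval with $\delta|J|=2\Sigma_1$ and $\bar\mu=O(\delta)$.
\end{prop}

\pf \textbf{Step 1: the tail.} Put $m_0=4/\pi$ and $\kappa=\pi/\Sigma_*=16m_0/q^2$. For $0\leq\sigma<\Sigma_*/2$ define
\[
\ell_*(\sigma)=(\cos\kappa\sigma)^{-1/2},\qquad\zeta_*(\sigma)=\int_0^\sigma\ell_*,\qquad f(\zeta_*(\sigma))=-\frac{2m_0}q\,\frac{1-\sin\kappa\sigma}{(\cos\kappa\sigma)^{3/4}} .
\]
As $\sigma\to\Sigma_*/2$, the function $\zeta_*$ has a finite limit, while $f$ and $df/d\zeta_*$ tend to zero. Extend $f$ by zero on the right and then to an even function. It is Lipschitz and compactly supported, and
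\begin{equation}\label{fmass}
\|f\|_2^2=\frac{m_0}2\int_0^{\pi/2}(\sec\theta-\tan\theta)^2d\theta=m_0\Big(1-\frac\pi4\Big)=m_0-1 .
\end{equation}
Since $\ell_*'/\ell_*=(8m_0/q^2)\tan\kappa\sigma$, the pair $(\zeta_*,\ell_*)$ is the unique solution of
\begin{equation}\label{sys}
\zeta'=\ell,\qquad\frac{\ell'}\ell=\frac{8m_0}{q^2}\ell^2+\frac4q\ell^{1/2}f(\zeta),\qquad\zeta(0)=0,\quad\ell(0)=1 .
\end{equation}

\textbf{Step 2: the data.} Choose even functions $f_\delta\in C_c^\infty(\R)$ with $f_\delta\to f$ in $H^1$. Let $u_0=Q+\e_0$, where
\[
\e_0(y)=\delta f_\delta(\delta y)+c_1\Lambda Q+c_2Q .
\]
Pick $c_1=O(\delta)$ so that $(\e_0,\Lambda Q)=0$, and then $c_2=O(\delta)$ so that $M(u_0)=M(Q)-\delta$. By parity $(\e_0,y\Lambda Q)=0$, so $\lambda(0)=1$ and $z(0)=0$. By \eqref{fmass}, $\mu(0)/\delta\to m_0$. Moreover $n_0(0)+\|\e_0'\|_2=O(\delta)$; in particular, the time $0$ is quiet.

On a soliton interval, expanding the energy around $Q$ and using \eqref{mu} gives
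\[
2\lambda^2E(u)=2E(Q+\e)=\delta+(\cL\e,\e)+O(\|\e\|_2\|\e\|_{H^1}^2).
\]
At $\tau=0$ this shows that $E(u)\lesssim\delta$. By \eqref{coer}, $(\cL\e,\e)\geq c_0\|\e\|_{H^1}^2-C\mu^2$. As $\mu$ is small, we conclude that
\begin{equation}\label{en}
\mu\leq\delta+\|\e\|_{H^1}^2\lesssim\delta\lambda^2 .
\end{equation}
Thus, for small $\delta$, the soliton interval can be continued as long as $\lambda\leq2\ell_*(\Sigma_1)$. Let $\tau_\delta>0$ be the first time at which $\lambda=2\ell_*(\Sigma_1)$ or $\delta\tau=\Sigma_1$. From now on constants may depend on $\Sigma_1$.

On $[0,\tau_\delta]$ we have $\mu=O(\delta)$. By \eqref{ab} and \eqref{dec}, also $|\log\lambda(\tau)|\lesssim(\delta\tau)^{1/2}+\delta$. Hence every sequence $\delta\to0$ has a subsequence along which $\delta\tau_\delta\to\Sigma\in(0,\Sigma_1]$ and the conclusions of Lemma \ref{slow} hold.

\medskip
\textbf{Step 3: the limit solves \eqref{sys}.} Let $\Theta_+=\int_{-\infty}^y\Lambda Q$. This function decays exponentially at $-\infty$, and
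\[
\Theta_+(+\infty)=-q/2,\qquad(\Lambda Q,\Theta_+)=q^2/8,\qquad(Q',\Theta_+)=0 .
\]
Given $\phi\in C_c^\infty(0,\zeta(\Sigma))$, put $\Phi(\tau,y)=\phi(\delta(z+\lambda y))$ and $\mathcal J=\lambda^{1/2}(\e,\Theta_+\Phi)$. Since $\Phi_\tau=(1+b+ay)\Phi_y$, equation \eqref{eps} gives
\begin{align*}
\lambda^{-1/2}\mathcal J_\tau={}&-(\e,\cL(\Phi\Lambda Q))+(a\Lambda Q+bQ',\Theta_+\Phi)-(\e,(\cL-1)(\Theta_+\Phi_y))\\
&-(\e,(ay+b)\Phi\Lambda Q)+(R,\Phi\Lambda Q+\Theta_+\Phi_y).
\end{align*}
Here $\Phi=\phi(\delta z)+O(\delta|y|)$, $\partial_y^j\Phi=O(\delta^j)$, and $\|(\cL-1)(\Theta_+\Phi_y)\|_2=O(\delta)$. By \eqref{en}, $\|\e\|_{H^1}=O(\delta^{1/2})$ and $\|R\|_1=O(\delta)$. Together with \eqref{ab} and \eqref{R}, these bounds give
\[
\lambda^{-1/2}\mathcal J_\tau=\phi(\delta z)\Big(\frac{q^2}8a_1-\mu\Big)+O(\delta^{3/2}+n_1^2).
\]
The integral of the error over $[0,\tau_\delta]$ is $O(\delta^{1/2})$.

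At $\tau=0$ we have $\mathcal J\to-\frac q2\int f\phi$. At $\tau=\tau_\delta$ the function $\Phi$ is supported in $y\leq-c/\delta$ for some $c>0$, so $\mathcal J\to0$. Integrating in time and using Lemma \ref{slow}, we obtain
\[
\int_0^\Sigma\phi(\zeta)\,\ell^{1/2}\Big(\frac{q^2}8\frac{\ell'}\ell-m_0\ell^2\Big)d\sigma=\frac q2\int f\phi=\frac q2\int_0^\Sigma\phi(\zeta)f(\zeta)\,\ell\,d\sigma .
\]
Since $\phi$ is arbitrary, $(\zeta,\ell)$ solves \eqref{sys}, and so $\ell=\ell_*$ on $[0,\Sigma]$.

It follows that $\lambda(\tau_\delta)\to\ell_*(\Sigma)<2\ell_*(\Sigma_1)$. Therefore $\delta\tau_\delta=\Sigma_1$ for all small $\delta$. Because $u_0$ is even, $u(-t,-x)=u(t,x)$, and $[-\tau_\delta,\tau_\delta]$ is the required interval. \fim

\noindent\textbf{Proof of Theorem \ref{T2}. } Proposition \ref{lower} and Lemma \ref{SJ} give
\[
\liminf_{\delta\to0}\delta L(\delta)\geq2\Sigma_1\big(\|Q\|_{10}^5-C/T\big)
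\]
for all $\Sigma_1<\Sigma_*/2$ and $T\geq2$. So this lower limit is at least $\Sigma_*\|Q\|_{10}^5$.

Conversely, let $\delta_k\to0$. Choose Schwartz solutions $u_k$, with mass gaps $\delta_k'\geq\delta_k$, such that $S_\R(u_k)\geq L(\delta_k)-1$. Since $L(\delta_k)\to\infty$, Theorem \ref{known}(i) forces $\delta_k'\to0$. Fix $T$, and apply Lemma \ref{core} with $\eta$ small enough for Lemma \ref{SJ}. By \eqref{sub},
\[
S_\R(u_k)\leq2K+C+\big(\|Q\|_{10}^5+C/T\big)|J_k| .
\]
By Proposition \ref{upper}, $\limsup\delta_k|J_k|\leq\limsup\delta_k'|J_k|\leq\Sigma_*$. Letting $k\to\infty$ and then $T\to\infty$, we conclude that $\limsup\delta_kL(\delta_k)\leq\Sigma_*\|Q\|_{10}^5$. \fim

\end{document}
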